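\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Po}{\mathscr P}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}
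\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hsupp}{\operatorname{HSupp}}
\newcommand{\msupp}{\operatorname{MSupp}}

\title{When are Hilbert coefficients nonzero?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of adjoint bundles, which coefficients are nonzero in the $K$-class of a multiprojective variety with rational singularities. The support is a generalized polymatroid for subvarieties of $\PP^m\times(\PP^1)^q$ and for smooth subvarieties of small codimension. In general it is not: every finite order ideal of $\NN^p$ occurs as a truncation of such a support, and the Lorentzian property fails as well. As an application, we describe the supports of the equivariant $K$-theoretic Schubert structure constants in all Lie types.
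\end{abstract}

\maketitle

\section{Introduction}

Consider a complex subvariety $X$ of $\PP=\PP^{m_1}\times\cdots\times\PP^{m_p}$. Its class in the ring $K(\PP)=\ZZ[z_1,\dots,z_p]/(z_1^{m_1+1},\dots,z_p^{m_p+1})$, where $z_i=1-[\OO(-\ee_i)]$, is represented by
\[
\Kb(X;\bz)\;=\;\sum_{\bn\le\bm}\deg^{\bn}_{\PP}(X)\,\bz^{\bm-\bn}.
\]
The integers $\deg^\bn_\PP(X)$ are the \emph{Hilbert coefficients} of $X$, and those with $|\bn|=\dim X$ are its \emph{multidegrees}. We write $\hsupp_\PP(X)$ and $\msupp_\PP(X)$ for the sets indexing the nonzero Hilbert coefficients and the nonzero multidegrees.

The set $\msupp_\PP(X)$ is a polymatroid, determined by the dimensions of the projections $\Pi_J(X)$ to the partial products \cite{CCLMZ}. Castillo, Cid-Ruiz, Mohammadi and Monta\~no \cite{CCMM} proved that $\hsupp_\PP(X)$ is a generalized polymatroid (\emph{g-polymatroid}) if $X$ is multiplicity-free. In that case it equals the M\"obius support of $\msupp_\PP(X)$. They asked for which varieties the g-polymatroid property holds.

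The natural setting for this question is that of rational singularities, where the Hilbert coefficients alternate in sign by Brion's theorem \cite{Br02}. Our main result describes the support in this generality.

\begin{headthm}\label{thmA}
Let $X\subset\PP$ be a variety with rational singularities and let $\bn\in\NN^p$. Then $\deg_\PP^\bn(X)\ne0$ if and only if
\[
\sum_{j\in J}n_j\le\dim\Pi_J(X)\ \text{ for all }J\subseteq[p]
\qquad\text{and}\qquad
H^0\bigl(X,\omega_X(\bn+\one)\bigr)\ne0 .
\]
Moreover, $\hsupp_\PP(X)$ contains the M\"obius support of $\msupp_\PP(X)$.
\end{headthm}

Thus, among the varieties with rational singularities and a given polymatroid, the multiplicity-free ones have the smallest Hilbert support.

We recall the work that followed \cite{CCMM}. Eur and Larson \cite{EL} strengthened its main theorem to a Lorentzian property. Nguyen-Dang and Wang \cite{NW} proved the conjectures of \cite{MTY,HMMS} for all Grothendieck polynomials, and Cid-Ruiz \cite{CR} proved that double Grothendieck polynomials have g-polymatroid support.

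The result closest to ours is Cid-Ruiz's rigidity theorem \cite[\S3]{CR}: for rational singularities, $\hsupp_\PP(X)$ is upward closed among the points lying below $\msupp_\PP(X)$. Theorem~\ref{thmA} identifies this upper set. As in \cite{CR}, we start from Brion's use of Kawamata--Viehweg vanishing on linear sections.

Theorem~\ref{thmA} turns the question of \cite{CCMM} into a question about effective adjoint divisors. We obtain the following answers.

\begin{headthm}\label{thmB}
Let $X\subset\PP$ be a variety of codimension $c$ with rational singularities. Then $\hsupp_\PP(X)$ is a g-polymatroid in each of the following cases:
\begin{enumerate}
\item[(i)] at most one $m_i$ is larger than $1$;
\item[(ii)] $\omega_X$ is the restriction of a line bundle on $\PP$, and $m_i>c$ for all $i$;
\item[(iii)] $X$ is smooth, and $m_i\ge2c+2$ for all $i$.
\end{enumerate}
On the other hand, suppose that three of the $m_i$ are at least $2$, or that $m_i\ge4$ and $m_j\ge2$ for some $i\ne j$. Then $\PP$ contains a smooth variety whose Hilbert support is not a g-polymatroid.
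\end{headthm}

One of these varieties has a single multidegree equal to $2$ and all others at most $1$, so the hypothesis of \cite{CCMM} is sharp. The next theorem shows that the failure can be arbitrary.

\begin{headthm}\label{thmC}
Let $\mathscr D\subset\NN^p$ be a finite nonempty downward closed set. There are a product $\PP$ of $p$ projective spaces, a variety $X\subset\PP$ of codimension two with rational singularities, and $\bs\in\NN^p$ such that
\[
\bigl\{\ba\in\NN^p\mid \bs+\ba\in\supp\Kb(X;\bz)\bigr\}\;=\;\mathscr D .
\]
In particular, $\Kb(X;\bz)$ need not have a saturated Newton polytope.
\end{headthm}

The Lorentzian property of \cite{EL} fails too, already for an embedding of $\PP^2$ (Example~\ref{ex:lor}).

The proof of Theorem~\ref{thmA} also applies to direct images of log canonical sheaves, and this gives an application to Schubert calculus. Let $G$ be a complex semisimple adjoint group, with opposite Borel subgroups $B$ and $B^-$, torus $T=B\cap B^-$, and simple roots $\alpha_1,\dots,\alpha_p$. Put $X_w=\overline{BwB}/B$ and $X^w=\overline{B^-wB}/B$, and write
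\[
[\OO_{X^u}]\cdot[\OO_{X^v}]=\sum_w C_{uv}^w\,[\OO_{X^w}]\qquad\text{in }K_T(G/B).
\]
Anderson, Griffeth and Miller \cite{AGM} proved that $C_{uv}^w$ is a polynomial in the variables $z_i=1-e^{-\alpha_i}$ whose signs alternate with the degree. We show that its extreme terms determine which monomials occur.

\begin{headthm}\label{thmD}
Suppose that $C_{uv}^w\ne0$, and let $\mathscr B$ be the support of its lowest degree part as a polynomial in $\bz$. Then $\mathscr B$ is a polymatroid, and $\bz^\ba$ occurs in $C_{uv}^w$ if and only if
\[
\bb\le\ba\le\bg
\]
for some $\bb\in\mathscr B$ and some $\bg$ such that the character $e^{-\sum g_i\alpha_i}$ occurs in $C_{uv}^w$. If general translates of $X^u$, $X^v$ and $X_w$ meet, then $\mathscr B=\{\mathbf 0\}$, and so the nonequivariant structure constant is also nonzero.
\end{headthm}

In particular, these supports are closed under taking intervals. This is the analogue, for structure constants in all Lie types, of a property conjectured in \cite{MSS} for Grothendieck polynomials.

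Two problems are not settled here. Theorem~\ref{thmB} does not decide the ambient spaces with exactly two factors of dimension larger than $1$, both of dimension at most $3$. We also do not know whether the supports in Theorem~\ref{thmD} are always g-polymatroids (Question~\ref{q}).

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} contains background and a running example. Section~\ref{sec:adjoint} proves a criterion for sheaves and deduces Theorem~\ref{thmA}. Section~\ref{sec:det} computes the supports of a family of determinantal varieties. Section~\ref{sec:proofs} proves Theorems~\ref{thmB}, \ref{thmC} and~\ref{thmD}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Vectors are compared componentwise. We put $[p]=\{1,\dots,p\}$, $\ee_J=\sum_{j\in J}\ee_j$, $\one=\ee_{[p]}$, $|\bn|=\sum n_i$ and $\binom{\bv}{\bn}=\prod_i\binom{v_i}{n_i}$. We assume $\bm=(m_1,\dots,m_p)\ge\one$. A variety is an integral separated scheme of finite type over a field. The field is $\CC$ unless we specify an extension $\LL$ of $\CC$.

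\subsection{Multidegrees and polymatroids}
The Hilbert coefficients of a $d$-dimensional variety $X\subset\PP$ are characterized by
\begin{equation}\label{eq:hilb}
\chi(\OO_X(\bt))=\sum_\bn\deg_\PP^\bn(X)\binom{\bt+\bn}{\bn}.
\end{equation}

A \emph{polymatroid} is a finite nonempty set $\Po\subset\NN^p$ of vectors with equal coordinate sum that has the following exchange property: if $\ba,\bb\in\Po$ and $a_i>b_i$, then $\ba-\ee_i+\ee_j\in\Po$ for some $j$ with $a_j<b_j$. A \emph{g-polymatroid} is obtained from a polymatroid by forgetting one coordinate. We use the following standard facts \cite[Ch.~14]{Frank}.
\begin{itemize}
\item The set $\Po_\le$ of points of $\NN^p$ lying below a polymatroid $\Po$ is a g-polymatroid.
\item G-polymatroids are preserved by reflections $\ba\mapsto\bm-\ba$ and by nonempty intersections with boxes.
\item If $\ba,\bb$ lie in a g-polymatroid and $|\ba|<|\bb|$, then it contains $\ba+\ee_j$ for some $j$ with $a_j<b_j$. Hence all its maximal elements have the same coordinate sum.
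\end{itemize}

\begin{theorem}[\cite{CCLMZ}]\label{thm:mult}
For a subvariety $X$ of a product of projective spaces over any field, $\Po=\msupp_\PP(X)$ is a polymatroid, and $\Po_\le$ consists of the $\bn\in\NN^p$ with $\sum_{j\in J}n_j\le\dim\Pi_J(X)$ for all $J\subseteq[p]$.
\end{theorem}

Let $\mu$ be the M\"obius function of the poset $\Po_\le\cup\{\hat1\}$, where $\hat1$ is a new maximum. The \emph{M\"obius support} of $\Po$ is the set of $\bn\in\Po_\le$ with $\mu(\bn,\hat1)\neq0$. Since the intervals of $\Po_\le$ are products of chains,
\begin{equation}\label{eq:mu}
-\mu(\bn,\hat1)=\sum_{J\,:\ \bn+\ee_J\in\Po_\le}(-1)^{|J|}.
\end{equation}

The polynomial $\Kb(X;\bz)$ consists of the terms with exponent at most $\bm$ in the twisted $K$-polynomial $\mathcal K(X;\bz)$ of \cite{CCMM}. So our counterexamples to the g-polymatroid and saturation properties apply to $\mathcal K(X;\bz)$ as well.

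\subsection{Vanishing}
We use the following form of the Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{Laz}. It holds over any $\LL$, by base change to the algebraic closure.

\begin{theorem}\label{thm:KV}
Let $Y$ be a smooth projective variety and $N$ a divisor on $Y$. Suppose that $N\equiv A+\Delta$, where $A$ is a nef and big $\mathbb Q$-divisor, and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,\omega_Y(N))=0$ for $i>0$.
\end{theorem}

If $X$ has rational singularities and $f:\widetilde X\to X$ is a resolution, then $X$ is Cohen--Macaulay and $Rf_*\omega_{\widetilde X}=\omega_X$. Therefore
\begin{equation}\label{eq:van}
H^i(X,\omega_X\otimes\mathcal L)=0\quad\text{for $i>0$ and every nef and big line bundle }\mathcal L .
\end{equation}

\subsection{Running example}\label{sec:run}
Let $x,y,w$ be the coordinates on the three factors of $(\PP^2)^3$, and let $q_0,q_1,q_2$ be general bilinear forms in $x$ and $y$. Let $X$ be defined by the $2\times2$ minors of
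\[
\begin{pmatrix}q_0(x,y)&q_1(x,y)&q_2(x,y)\\ w_0&w_1&w_2\end{pmatrix}.
\]
Proposition~\ref{prop:det} will show that $X$ is a smooth fourfold with
\begin{align*}
\Kb(X;\bz)={}&\bz^{200}+2\bz^{110}+\bz^{020}+\bz^{101}+\bz^{011}+\bz^{002}\\
&-2\bz^{210}-2\bz^{120}-\bz^{201}-3\bz^{111}-\bz^{021}-\bz^{102}-\bz^{012}\\
&+\bz^{220}+2\bz^{211}+2\bz^{121}+\bz^{112}-\bz^{221}.
\end{align*}
Only one multidegree exceeds $1$. The maximal exponents $(1,1,2)$ and $(2,2,1)$ have different sums, so the support is not a g-polymatroid.

\section{Adjoint bundles and Hilbert coefficients}\label{sec:adjoint}

For a coherent sheaf $\F$ on $\PP_\LL$, define integers $c_\bn(\F)$ by
\[
\chi(\F(\bv))=\sum_\bn c_\bn(\F)\binom{\bv-\one}{\bn}.
\]
If $X$ is a Cohen--Macaulay variety of dimension $d$, then \eqref{eq:hilb}, Serre duality and the identity $\binom{n-v}{n}=(-1)^n\binom{v-1}{n}$ give
\begin{equation}\label{eq:dual}
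c_\bn(\omega_X)=(-1)^{d-|\bn|}\deg_\PP^\bn(X).
\end{equation}

\begin{theorem}\label{thm:sheaf}
Let $X\subset\PP_\LL$ be a variety, let $\Po=\msupp_\PP(X)$, and let $\F$ be a nonzero torsion-free coherent sheaf on $X$. Assume that $H^i(\F(\bv))=0$ for all $i>0$ and $\bv\ge\one$. Then $c_\bn(\F)\ge0$ for all $\bn$, and
\[
c_\bn(\F)>0\iff\bn\in\Po_\le\ \text{ and }\ H^0(\F(\bn+\one))\ne0.
\]
Furthermore, $c_\bn(\F)>0$ for every $\bn\in\Po$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\PP_\LL$ be cut out by $n_i$ general linear forms of degree $\ee_i$, for $i\in[p]$. A general form is nonzero at the finitely many associated points of any given coherent sheaf. Hence the Koszul complex of these forms resolves $\F|_\Lambda(\bn+\one)$. Its $j$-th term is
\[
\bigoplus_{\ba\le\bn,\ |\ba|=j}\F(\bn-\ba+\one)^{\oplus\binom{\bn}{\ba}}.
\]
Taking Euler characteristics, $\chi(\F|_\Lambda(\bn+\one))$ is the $\bn$-th forward difference of $\chi(\F(\bv))$ at $\bv=\one$, which is $c_\bn(\F)$.

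No term of the resolution has higher cohomology. Splitting it into short exact sequences, we find that $\F|_\Lambda(\bn+\one)$ has no higher cohomology and that
\begin{equation}\label{eq:res}
H^0(\F(\bn+\one))\longrightarrow H^0(\F|_\Lambda(\bn+\one))
\end{equation}
is surjective. Thus $c_\bn(\F)$ is the rank of \eqref{eq:res}.

By Kleiman transversality, $X\cap\Lambda$ is empty or of pure dimension $\dim X-|\bn|$. It is nonempty exactly when the corresponding intersection class is nonzero, that is, when $\bn\in\Po_\le$. So the two conditions are necessary for \eqref{eq:res} to be nonzero.

Conversely, let $\bn\in\Po_\le$ and let $s$ be a nonzero section of $\F(\bn+\one)$. As $\F$ is torsion-free, there is a dense open set $X^\circ\subset X$ on which $\F$ is locally free and $s$ vanishes nowhere. For general $\Lambda$, the set $(X\setminus X^\circ)\cap\Lambda$ has smaller dimension than $X\cap\Lambda$. Hence $\Lambda$ meets $X^\circ$, and $s$ has nonzero image under \eqref{eq:res}.

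Finally, if $\bn\in\Po$, then $\F|_\Lambda$ is a nonzero sheaf with finite support, so $c_\bn(\F)>0$.
\end{proof}

The next proposition produces adjoint sections from the polymatroid alone.

\begin{proposition}\label{prop:mob}
Let $X\subset\PP$ have rational singularities. If $\bn$ lies in the M\"obius support of $\Po=\msupp_\PP(X)$, then $\deg_\PP^\bn(X)\ne0$.
\end{proposition}

\begin{proof}
Put $d=\dim X$. The sets $J\subseteq[p]$ with $\bn+\ee_J\in\Po_\le$ are the independent sets of a matroid $M$. If $M$ had a coloop, the terms of \eqref{eq:mu} would cancel in pairs. So $M$ has no coloops.

We claim that $\bn+\ee_J\in\Po$ for every basis $J$ of $M$. Otherwise $\bn+\ee_J+\ee_i\in\Po_\le$ for some $i$, and necessarily $i\in J$. Since $i$ is not a coloop, $\bn+\ee_J-\ee_i+\ee_j\in\Po_\le$ for some $j\notin J$. Augmenting the second vector from the first gives $\bn+\ee_J+\ee_j\in\Po_\le$. This contradicts the maximality of $J$.

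Let $\widetilde X\to X$ be a projective resolution. Over a purely transcendental extension $\LL$ of $\CC$, take $n_i+1$ independent generic hyperplanes in the $i$-th factor, for each $i$, and pull them back to $\widetilde X_\LL$. Call the last one $H_i$, and let $Y$ be the intersection of the other $|\bn|$ divisors.

For $J$ independent in $M$, put
\[
Y_J=Y\cap\bigcap_{j\in J}H_j\qquad\text{and}\qquad L_J=\sum_{j\notin J}H_j .
\]
Then $Y_J$ is a smooth variety over $\LL$ of dimension $d-|\bn|-|J|$. Indeed, it is nonempty because $\bn+\ee_J\in\Po_\le$, and it is the generic fiber of a universal family that is a product of projective bundles over $\widetilde X$.

We show by descending induction on $|J|$ that $H^0(\omega_{Y_J}(L_J))\ne0$. If $J$ is a basis, then $Y_J$ has dimension zero and this is clear. Otherwise, let $J'=J\cup\{i\}$ be a larger independent set. Adjunction gives an exact sequence
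\[
0\to\omega_{Y_J}(L_{J'})\to\omega_{Y_J}(L_J)\to\omega_{Y_{J'}}(L_{J'})\to0.
\]
Since $i$ is not a coloop, some basis $I\supset J$ avoids $i$. By the claim,
\[
Y_J\cdot\prod_{j\in I\setminus J}H_j=\deg_\PP^{\bn+\ee_I}(X)>0.
\]
Hence the nef divisor $L_{J'}$ is big on $Y_J$. Theorem~\ref{thm:KV} gives $H^1(\omega_{Y_J}(L_{J'}))=0$, so a nonzero section on $Y_{J'}$ lifts to $Y_J$. This completes the induction.

The divisor $L_\emptyset$ is nef and big on $Y=Y_\emptyset$. By the Koszul complex, adjunction and Theorem~\ref{thm:KV},
\[
c_\bn(\omega_X)=\chi(\omega_Y(L_\emptyset))=h^0(\omega_Y(L_\emptyset))>0.
\]
We conclude by \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{eq:van}, Theorem~\ref{thm:sheaf} applies to $\F=\omega_X$. The criterion then follows from \eqref{eq:dual} and Theorem~\ref{thm:mult}. The last statement is Proposition~\ref{prop:mob}.
\end{proof}

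\section{Determinantal varieties}\label{sec:det}

\begin{setup}\label{setup:det}
Assume $|\bm|\ge3$. Let $\br_1,\dots,\br_t\in\NN^p$ be such that $\bff:=\br_1+\cdots+\br_t\ge\one$. Take a $t\times(t+1)$ matrix whose $i$-th row consists of general forms of degree $\br_i$. Let $X\subset\PP$ be the locus where its rank is less than $t$, with the reduced structure.
\end{setup}

The first two parts of the next result are the standard desingularization of a degeneracy locus and its Hilbert--Burch resolution. The third part uses Theorem~\ref{thmA}.

\begin{proposition}\label{prop:det}
Assume Setup~\ref{setup:det}.
\begin{enumerate}
\item[(i)] $X$ is a variety of codimension two with rational singularities. It is smooth if the rank of the matrix is at least $t-1$ everywhere.
\item[(ii)] In $K(\PP)$ we have $[\OO_X]=1-(t+1)(\one-\bz)^{\bff}+\sum_{i=1}^t(\one-\bz)^{\bff+\br_i}$.
\item[(iii)] The support of $\Kb(X;\bz)$ is
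\[
\{\ba\in\NN^p\mid \ba\le\bm,\ \ |\ba|\ge2,\ \text{ and }\ \ba\le\bff+\br_i\text{ for some }i\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\E=\bigoplus_i\OO(\br_i)$. Let $\pi:\PP(\E)\to\PP$ be its bundle of rank one quotients, with tautological quotient $\xi$. The columns of the matrix are $t+1$ general sections of the globally generated line bundle $\xi$. By Bertini's theorem, their zero scheme $Y$ is empty or smooth of pure dimension $|\bm|-2$. Also $\pi(Y)=X$.

Push forward the Koszul resolution of $\OO_Y$. Only the terms involving $\xi^0$, $\xi^{-t}$ and $\xi^{-t-1}$ contribute. We get $R^j\pi_*\OO_Y=0$ for $j>0$ and an exact sequence
\begin{equation}\label{eq:HB}
0\to\bigoplus_{i=1}^t\OO(-\bff-\br_i)\to\OO(-\bff)^{\oplus(t+1)}\to\OO\to\pi_*\OO_Y\to0 .
\end{equation}
Since $\bff\ge\one$, the first two terms have cohomology only in degree $|\bm|\ge3$. Thus $H^0(\OO_Y)=\CC$, and $Y$ is nonempty and irreducible. The sequence also shows that $\pi_*\OO_Y=\OO_X$.

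The locus where the rank is $t-j$ is empty or of codimension $j(j+1)$, and the fibers of $Y$ over it have dimension $j-1$. For $j\ge2$, its preimage therefore has dimension less than $\dim Y$. Hence $Y\to X$ is birational, and it is an isomorphism over the locus of rank $t-1$. This proves (i), and (ii) follows from \eqref{eq:HB}.

By (ii), the support is contained in the set displayed in (iii). Conversely, take $\ba$ in that set, say with $\ba\le\bff+\br_i$, and put $\bn=\bm-\ba$. We check the two conditions of Theorem~\ref{thmA}.

The Chow class of $X$ is $\pi_*(c_1(\xi)^{t+1})$. Writing $z_j$ also for the hyperplane classes, this equals
\[
\sum_{k\le l}(\br_k\cdot\bz)(\br_l\cdot\bz).
\]
Since $\bff\ge\one$, every quadratic monomial occurs in this polynomial. As $\ba$ lies above some vector of sum $2$, we get $\bn\in\Po_\le$ for $\Po=\msupp_\PP(X)$.

By adjunction, $\omega_Y=(\xi\otimes\pi^*\OO(\bff-\bm-\one))|_Y$. Therefore $\omega_Y\otimes\pi^*\OO(\bn+\one)$ is the restriction to $Y$ of
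\[
\bigl(\xi\otimes\pi^*\OO(-\br_i)\bigr)\otimes\pi^*\OO(\bff+\br_i-\ba).
\]
The $i$-th summand of $\E$ gives a nonzero section of the first factor, and the general complete intersection $Y$ is not contained in its zero divisor. The second factor is globally generated. Since $\pi_*\omega_Y=\omega_X$, we get $H^0(\omega_X(\bn+\one))\ne0$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Generalized polymatroids}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $\Po=\msupp_\PP(X)$. In each of the three cases we find a vector $\bn^*$ such that
\begin{equation}\label{eq:box}
\hsupp_\PP(X)=\{\bn\in\Po_\le\mid\bn\ge\bn^*\}.
\end{equation}
This is a nonempty intersection of $\Po_\le$ with a box, and hence a g-polymatroid.

(i) Assume $m_i=1$ for all $i\ge2$. Call an index $i\ge2$ \emph{free} if $X=\Pi_{[p]\setminus\{i\}}(X)\times\PP^1$. In that case $\chi(\OO_X(\bt))$ is $t_i+1$ times a polynomial in the other variables, so $n_i=1$ for all $\bn\in\hsupp_\PP(X)$.

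Let $i\ge2$ be an index that is not free. Then $\Pi_{[p]\setminus\{i\}}$ is generically finite on $X$. Suppose that $\bn\in\hsupp_\PP(X)$ has $n_i=1$, and put $\bv=\bn+\one$. The Euler sequence of the $i$-th factor gives
\[
0\to\omega_X(\bv-2\ee_i)\to\omega_X(\bv-\ee_i)^{\oplus2}\to\omega_X(\bv)\to0 .
\]
The line bundle $\OO_X(\bv-2\ee_i)$ is the pullback of an ample line bundle under $\Pi_{[p]\setminus\{i\}}$, so it is nef and big. By \eqref{eq:van}, the last map is surjective on global sections. Theorem~\ref{thmA} now shows that $\bn-\ee_i\in\hsupp_\PP(X)$.

Start with a point of $\hsupp_\PP(X)$ whose first coordinate is minimal, and lower to zero each coordinate $i\ge2$ that is not free. The result $\bn^*$ is the least element of $\hsupp_\PP(X)$. The condition $H^0(\omega_X(\bn+\one))\ne0$ is preserved when $\bn$ increases, so Theorem~\ref{thmA} gives \eqref{eq:box}.

(ii) Write $\omega_X=\OO_X(\bs)$. Since $m_i>c$, every component of every fiber of $\Pi_{[p]\setminus\{i\}}|_X$ has positive dimension. If $v_i<0$, then $\OO(\bv)$ is anti-ample on these components, so $H^0(\OO_X(\bv))=0$. Thus $H^0(\OO_X(\bv))\ne0$ exactly when $\bv\ge\mathbf 0$. Theorem~\ref{thmA} gives \eqref{eq:box} with $\bn^*=-\bs-\one$.

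(iii) Sommese's extension of the Barth--Larsen theorem to homogeneous spaces \cite{Som} gives $\pi_j(\PP,X)=0$ for $j\le\min_im_i-2c+1$, and so for $j\le3$. Hence restriction is an isomorphism on $H^1(-,\ZZ)$ and $H^2(-,\ZZ)$, and therefore on Picard groups. Now (ii) applies.

For the last statement, we apply Proposition~\ref{prop:det} with $t=2$ to the following data.
\begin{center}
\begin{tabular}{c|c|c|c}
$\PP$&$\br_1$&$\br_2$&maximal exponents of $\Kb(X;\bz)$\\ \hline
$\PP^2\times\PP^2\times\PP^2$&$(1,1,0)$&$(0,0,1)$&$(2,2,1)$, $(1,1,2)$\\
$\PP^4\times\PP^2$&$(2,0)$&$(0,1)$&$(4,1)$, $(2,2)$
\end{tabular}
\end{center}
In both cases the second row of the matrix consists of three independent linear forms on $\PP^2$. It never vanishes, so $X$ is smooth. The maximal exponents have sums $5$ and $4$, so the support is not a g-polymatroid. Finally, the Hilbert polynomial does not change if we embed the factors linearly in larger projective spaces, or if we add factors in which $X$ maps to a point.
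\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\bg_1,\dots,\bg_t$ be the maximal elements of $\mathscr D$. In Setup~\ref{setup:det}, take $\br_i=\bg_i+\one$, and choose $\bm$ with $|\bm|\ge3$ and $\bm\ge\bff+\br_i$ for all $i$. Put $\bs=\bff+\one$, so that $|\bs|\ge2$. For $\ba\in\NN^p$, Proposition~\ref{prop:det}(iii) shows that $\bs+\ba$ lies in the support exactly when $\ba\le\bg_i$ for some $i$.

If $\mathscr D$ is generated by $(2,0)$ and $(0,2)$, then the support contains $\bs+(2,0)$ and $\bs+(0,2)$ but not their midpoint. Hence the Newton polytope is not saturated.
\end{proof}

For a variety $X$ of dimension $d$, consider the polynomial
\[
h_X=\sum_\bn\bigl|\deg_\PP^\bn(X)\bigr|\;\frac{t_0^{d-|\bn|}}{(d-|\bn|)!}\,\frac{t_1^{n_1}}{n_1!}\cdots\frac{t_p^{n_p}}{n_p!}.
\]
By \cite{EL}, it is Lorentzian in the sense of \cite{BH} when $X$ is multiplicity-free. This does not extend to smooth varieties, even when the support is a g-polymatroid.

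\begin{example}\label{ex:lor}
Embed $X=\PP^2$ in $\PP^2\times\PP^5$ by $\OO(1)$ and $\OO(2)$. Then $\chi(\omega_X(\bv))=\binom{v_1+2v_2-1}{2}$, and \eqref{eq:dual} gives
\[
h_X=\tfrac12t_0^2+2t_0t_1+5t_0t_2+\tfrac12t_1^2+2t_1t_2+2t_2^2 .
\]
Its Hessian
\[
\begin{pmatrix}1&2&5\\2&1&2\\5&2&4\end{pmatrix}
\]
has determinant $-1$ and positive trace, so it has two positive eigenvalues. Thus $h_X$ is not Lorentzian.
\end{example}

\subsection{Equivariant Schubert calculus}

We follow the strategy of \cite{Br02,AGM}: we resolve the Schubert varieties and move them into general position over a finite approximation of the classifying space of $T$. We then apply Theorem~\ref{thm:sheaf}.

Let $Z^u\to X^u$, $Z^v\to X^v$ and $Z_w\to X_w$ be Bott--Samelson resolutions, all denoted by $f$. The first two are $B^-$-equivariant and the last is $B$-equivariant. We use the following standard facts \cite{Br05,GK,AGM}.
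\begin{itemize}
\item Schubert varieties have rational singularities.
\item The reduced preimage $D\subset Z_w$ of the boundary $\partial X_w$ has simple normal crossings, and $Rf_*\OO_{Z_w}(-D)=\OO_{X_w}(-\partial X_w)$.
\item $D$ is the support of an effective ample divisor $A$.
\item The classes $[\OO_{X_w}(-\partial X_w)]$ are dual to the classes $[\OO_{X^w}]$. Hence
\begin{equation}\label{eq:C}
C_{uv}^w=\chi_T\bigl([\OO_{X^u}]\cdot[\OO_{X^v}]\cdot[\OO_{X_w}(-\partial X_w)]\bigr).
\end{equation}
\end{itemize}

Let $U$ be the unipotent radical of $B$, with $T$ acting by conjugation. The exponential map identifies $V=U\times U$ with a representation of $T$ whose weights are positive roots. Define
\[
Z=\{(g,h,x,y,z)\in V\times Z^u\times Z^v\times Z_w\mid g f(x)=h f(y)=f(z)\}.
\]
Let $\pi:Z\to V$ be the projection, and let $D_Z$ be the preimage of $D$.

\begin{lemma}\label{lem:Z}
We have $[R\pi_*\OO_Z(-D_Z)]=C_{uv}^w$ in $K_T(V)=K_T(\mathrm{pt})$. If $Z$ is nonempty, then it is irreducible, $Z\to Z_w$ is smooth, and $Z\to V\times Z_w$ is birational onto its image.
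\end{lemma}

\begin{proof}
The variety $U\times Z^u$ is open in $Q^u=G\times^{B^-}Z^u$. The map $Q^u\to G/B$ is $G$-equivariant, so it is a locally trivial fibration with smooth irreducible fibers. The same holds for $v$. Thus $Z$ is open in
\[
Q^u\times_{G/B}Q^v\times_{G/B}Z_w,
\]
which is irreducible and smooth over $Z_w$. The points for which $x$ and $y$ lie over the open Schubert cells form a dense open subset. On this subset, $(g,h,z)$ determines $x$ and $y$. This proves the second statement.

Now $Z$ is the fiber product over $V\times G/B$ of the three smooth varieties $V\times Z^u$, $V\times Z^v$ and $V\times Z_w$. It is empty or has the expected dimension, so this fiber product is Tor-independent. By base change and the projection formula, the direct image of $\OO_Z(-D_Z)$ in $K_T(V\times G/B)$ is the product of the direct images of $\OO$, $\OO$ and $\OO(-D)$ from the three factors.

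Restriction to the identity of $V$ is an isomorphism $K_T(V\times G/B)\to K_T(G/B)$. It sends these three classes to the three factors in \eqref{eq:C}. The first statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Choose $\bm\ge\one$ above all the exponents of $C_{uv}^w\in\ZZ[\bz]$. The simple roots form a basis of the character lattice of $T$. So there is a principal $T$-bundle over $\PP$ for which the line bundle associated to $\alpha_i$ is $\OO(\ee_i)$. For a $T$-variety $W$, let $W_\PP\to\PP$ be the associated bundle. The induced map $K_T(\mathrm{pt})\to K(\PP)$ sends $1-e^{-\alpha_i}$ to $z_i$.

The weights of $V$ are positive, so $V_\PP$ is a globally generated vector bundle. Let $\Gamma$ be its space of sections. The evaluation map $\Gamma\times\PP\to V_\PP$ is smooth and surjective, and its fibers are affine spaces. Hence
\[
\mathcal Y=(\Gamma\times\PP)\times_{V_\PP}Z_\PP
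\]
is smooth and irreducible, and $D$ induces a simple normal crossing divisor on it.

Let $\LL$ be the function field of $\Gamma$, and let $Y$ be the generic fiber of $\mathcal Y\to\Gamma$. It carries a divisor $D_Y$ and a morphism $\varphi:Y\to\PP_\LL$. By Lemma~\ref{lem:Z} and flat base change,
\begin{equation}\label{eq:class}
[R\varphi_*\OO_Y(-D_Y)]=C_{uv}^w\qquad\text{in }K(\PP_\LL).
\end{equation}
This class is nonzero by the choice of $\bm$, so $Y$ is nonempty. Thus $Y$ is a smooth projective variety over $\LL$, and $D_Y$ has simple normal crossings.

Let $H_i$ denote the pullback of the $i$-th hyperplane class. For small rational $\varepsilon>0$, the divisor $\varepsilon A_\PP+\sum_iH_i$ is ample on $(Z_w)_\PP$. By Lemma~\ref{lem:Z}, the map $Y\to(Z_w)_{\PP_\LL}$ is birational onto its image. Therefore, for $\bv\ge\one$, the decomposition
\[
D_Y+\sum_iv_iH_i=\Bigl(\varepsilon A_Y+\sum_iv_iH_i\Bigr)+(D_Y-\varepsilon A_Y)
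\]
satisfies the hypotheses of Theorem~\ref{thm:KV}. We obtain
\[
H^j\bigl(Y,\omega_Y(D_Y)\otimes\varphi^*\OO(\bv)\bigr)=0\qquad\text{for }j>0\text{ and }\bv\ge\one.
\]
Taking $\bv\gg\mathbf 0$ in the Leray spectral sequence gives $R^j\varphi_*\omega_Y(D_Y)=0$ for $j>0$. It follows that $\F=\varphi_*\omega_Y(D_Y)$ satisfies $H^j(\F(\bv))=0$ for $j>0$ and $\bv\ge\one$. Since $Y$ is integral, $\F$ is torsion-free on the variety $X=\varphi(Y)$.

Serre duality on $Y$ gives
\[
\chi(\F(\bv))=(-1)^{\dim Y}\chi\bigl(\OO_Y(-D_Y)\otimes\varphi^*\OO(-\bv)\bigr).
\]
By \eqref{eq:class} and the computation that gave \eqref{eq:dual}, the coefficient of $\bz^\ba$ in $C_{uv}^w$ equals $\pm c_{\bm-\ba}(\F)$ for all $\ba\le\bm$. In particular $\F\ne0$, and Theorem~\ref{thm:sheaf} applies.

Put $\mathscr B'=\bm-\msupp_\PP(X)$. It is a polymatroid by Theorem~\ref{thm:mult}. Theorem~\ref{thm:sheaf} says that $\supp(C_{uv}^w)$ contains $\mathscr B'$, and that it is the intersection of the upper set generated by $\mathscr B'$ with the downward closed set
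\[
\{\ba\in\NN^p\mid\ba\le\bm,\ H^0(\F(\bm-\ba+\one))\ne0\}.
\]
Hence $\mathscr B=\mathscr B'$, and the support is the union of the intervals $[\bb,\bg]$, where $\bb\in\mathscr B$ and $\bg$ is a maximal exponent of $C_{uv}^w\in\ZZ[\bz]$. The substitution $z_i=1-e^{-\alpha_i}$ preserves the set of maximal exponents of a polynomial. This proves the description of the support.

Finally, $UB^-$ is open in $G$, and $X^u$ and $X^v$ are $B^-$-stable. So, if general translates of the three Schubert varieties meet, then the projective morphism $\pi:Z\to V$ is surjective. In that case $X=\PP_\LL$ and $\mathscr B=\{\mathbf 0\}$.
\end{proof}

Suppose that the vectors $\bg$ in Theorem~\ref{thmD} have a greatest element. Then the support is the intersection of a box with the upper set of a polymatroid, and so it is a g-polymatroid. By Theorem~\ref{thmC}, such a greatest element cannot be deduced from the singularities alone.

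\begin{question}\label{q}
Does every nonzero $C_{uv}^w$, viewed as a polynomial in $e^{-\alpha_1},\dots,e^{-\alpha_p}$, contain a monomial that is divisible by all of its other monomials?
\end{question}

\end{document}
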